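\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}

\begin{document}
\title{The contact Liouville theorem\\ without a transverse measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khesin and Tabachnikov describe contact complete integrability by two pieces of data: a co-Legendrian foliation, and an invariant transverse measure for the Legendrian foliation inside its leaves. We show that, near a compact regular level set of the integrals in dimension $2n-1\ge5$, the measure exists automatically, with one explicit family of exceptions. Either the level set is a torus with contact action-angle coordinates, or it is a Hopf manifold, for which we also find the normal form and all the dynamical systems. In dimension three the only obstruction to action-angle coordinates is a hyperbolic closed Legendrian leaf.

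As part of the proof, we show that a monotone family of circle diffeomorphisms without mode locking is smoothly conjugate to a family of rotations. We apply this to light-like billiards.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is motivated by Arnold's problem 1995--12 in \cite{Ar}, which asks for a contact version of the Liouville theorem. The symplectic theorem needs nothing but the integrals. Given $n$ independent commuting functions on a symplectic $2n$-manifold, a compact connected level set is a torus, its neighborhood is standard, and every symplectic map that preserves the functions is a translation on each torus.

Now let $(M^{2n-1},\xi)$ be a contact manifold, $n\ge2$. A foliation $\mathcal F$ with $n$-dimensional leaves is {\it co-Legendrian} if it is transverse to $\xi$ and $T\mathcal F\cap\xi$ is tangent to a foliation $\G$. The leaves of $\G$ are Legendrian and have codimension one in those of $\mathcal F$. Khesin and Tabachnikov \cite{KT} call a contact map or flow {\it weakly integrable} if it preserves every leaf of $\mathcal F$. They call it {\it completely integrable} if, in addition, $\G$ has a smooth holonomy invariant transverse measure in each leaf of $\mathcal F$, and the dynamics preserves this measure. Their main theorem \cite[Theorem 3.6]{KT} says that having such a measure is equivalent to having a contact form whose Reeb field is tangent to $\mathcal F$.

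Locally, the measure is a real restriction on the dynamics, since a weakly integrable map may permute the Legendrian leaves in an arbitrary way. The other contact Liouville theorems known to us assume a comparable structure, usually a family of commuting contact symmetries; we review them in Section \ref{earlier}. Our goal is to find what follows from the $n-1$ integrals alone.

\begin{definition}
{\rm A leaf $F$ of a co-Legendrian foliation is a {\it regular compact leaf} if it is compact and, near $F$, the foliation is given by $n-1$ functions with independent differentials.}
\end{definition}

The main result, Theorem \ref{main}, is as follows.
\begin{quote}
{\it For $n\ge3$, a neighborhood of a regular compact leaf is isomorphic either to a neighborhood of a torus $I={\rm const}$ in $(\T^n\times S^{n-1},\,I\cdot d\theta)$, or to one of the Hopf models of Example \ref{hopf}. For $n=2$, the first normal form holds if and only if some neighborhood contains no hyperbolic closed Legendrian leaf.}
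\end{quote}
We assume no measure, no symmetry, no co-orientation, and nothing about the topology of $F$. In a Hopf model, $F$ is $S^1\times S^{n-1}$ or its quotient by an involution, and the measure does not exist. In all other cases with $n\ge 3$, both conditions of the Khesin--Tabachnikov theorem hold automatically, and weak integrability implies complete integrability.

In Section \ref{geometry} we show that, outside the Hopf models, $\G$ has no holonomy in the leaves of $\mathcal F$. This does not yet give a smooth measure, because a circle diffeomorphism with a Liouville rotation number need not have one. In Section \ref{circle} we show that this difficulty disappears in monotone families without mode locking. In Section \ref{liouville} we find such a family in the contact manifold and prove the main theorem. Section \ref{billiards} contains an application to light-like billiards.

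All objects are $C^\infty$. We write $m=n-1$, and $c,C$ denote positive constants.

\section{Geometry of compact co-Legendrian leaves}\label{geometry}

In this section we describe the holonomy of $\G$ inside a regular compact leaf $F$. Shrinking $M$, we assume that the integrals $b=(b_1,\dots,b_m)$ define a trivial fibration $M\to B$ over a ball, with compact connected fibers $F_b$, and that $F=F_{b_0}$. From now on, ``fiber'' refers to $\mathcal F$ and ``leaf'' refers to $\G$. We shrink $B$ when necessary. An {\it isomorphism} is a contactomorphism that takes fibers to fibers.

\subsection{Two examples}

\begin{example}\label{toric}
{\rm The {\it toric model} is the product of $\T^n\ni\theta$ and a ball in the unit sphere $S^{n-1}\ni I$, with the contact form $I\cdot d\theta$ and the fibers $I={\rm const}$. The form is closed on each fiber and defines the transverse measure. Its Reeb field $I\cdot\partial_\theta$ is tangent to the fibers.}
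\end{example}

\begin{example}\label{hopf}
{\rm Consider $J^1B=B\times\R\times\R^m$ with the contact form $dz-p\,db$ and the fibers $b={\rm const}$. A nowhere vanishing function $k(b)$ acts by the contactomorphism
\begin{equation}\label{mult}
(b,z,p)\mapsto(b,\ kz,\ kp+z\,\partial_bk).
\end{equation}
Let $\lambda:B\to(0,1)$, and let $\Lambda$ be one of the groups $\langle\lambda\rangle$, $\langle-\lambda\rangle$, $\langle\lambda,-1\rangle$. The {\it Hopf model} is the quotient of $J^1B\setminus\{z=0,\,p=0\}$ by $\Lambda$.

For $\Lambda=\langle\lambda\rangle$ the model is co-oriented and its fiber is $S^1\times S^{n-1}$. The other two are doubly covered by models of this kind. The leaf $z=0$ is compact and has contracting holonomy, so there is no smooth invariant transverse measure. For $n\ge4$ this leaf is not a torus; thus the remark after Lemma 2.4 of \cite{KT} requires the measure.}
\end{example}

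\subsection{The local action of $\R^m$}

For the rest of Section \ref{geometry}, $\xi$ is co-oriented by a contact form $\alpha$. Complete $b$ to a system $(b,z)$ of local integrals of $\G$. Then $\alpha$ is a combination of $db$ and $dz$. By transversality, and after choosing the sign of $z$,
$$\alpha=(dz-p\,db)/r,\qquad r>0.$$
The contact condition says that $(b,z,p)$ are coordinates. We call such a chart {\it adapted}. Two adapted charts are related by
\begin{equation}\label{trans}
\tilde z=f(b,z),\qquad \tilde p=f_z\,p+f_b,\qquad \tilde r=f_z\,r.
\end{equation}
These formulas make sense for all $p$, so an adapted chart can be continued along any path in a leaf.

Let $P=M\times(0,\infty)$ be the symplectization, with points $y=(x,s)$, projection $\pi(y)=x$, and dilations $ty=(x,ts)$. Put $\kappa=s/r$. In the coordinates $(b,z,p,\kappa)$, consider
$$Y_i=\kappa^{-1}\partial/\partial p_i,\qquad {\rm vol}=\kappa^m\,d\kappa\,dz\,dp=s^m\,ds\ r^{-m-1}dz\,dp.$$
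By (\ref{trans}), these are independent of the chart. The fields $Y_i$, which are the Hamiltonian fields of the integrals up to sign, commute and preserve the volume on $\pi^{-1}(F)$. The derivative $Y_is=\partial r/\partial p_i$ is a function on $M$. Hence, on $\pi^{-1}(F)$,
\begin{equation}\label{vol}
|Y_is|\le C,\qquad {\rm vol}\{s\le\delta\}=C\delta^{m+1}.
\end{equation}

The fields $Y_i$ may be incomplete. Call a piecewise smooth path $u:[0,1]\to\R^m$ with $u(0)=0$ {\it admissible} for $y$ if the solution of $\dot y=\sum\dot u_iY_i$ starting at $y$ exists on $[0,1]$. The solution projects to a path in a leaf, and every piecewise smooth path in the leaf starting at $\pi(y)$ arises in this way.

\begin{lemma}\label{univalent}
The endpoint of this solution depends only on $y$ and $u(1)$.
\end{lemma}

\proof
We work over one fiber. Let $e^u$ be the time-one map of $\sum u_iY_i$. Let $R(y)$ be the radius of the largest open ball about $0$ on which $u\mapsto e^uy$ is defined. Since the fields commute, the partial derivatives of this map are the $Y_i$. So $s(e^uy)$ is $C$-Lipschitz on the ball.

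We claim that $R=\infty$ almost everywhere. If $R(y)<\infty$, then $e^{u_0}y$ is undefined for some $u_0$ with $|u_0|=R(y)$. The fiber is compact, so $s(e^{tu_0}y)\to0$ as $t\to1$. Thus $s(e^uy)\le C|u-u_0|$ on the ball. For $\delta<R(y)$, it follows that $s(e^uy)\le2C\delta$ on some ball of radius $\delta$. Let $Z=\{1/N\le R\le N\}$ and $\delta<1/N$. Since $e^u$ preserves volume where it is defined, Fubini's theorem gives
$$\delta^m\,{\rm vol}(Z)\le N^m\,{\rm vol}\{s\le2C\delta\}=O(\delta^{m+1}).$$
Hence ${\rm vol}(Z)=0$, which proves the claim.

If $R(y)=\infty$, then the solution for any path $u(t)$ is $e^{u(t)}y$, so closed paths give closed solutions. Such $y$ are dense, and admissibility of a fixed path is an open condition on $y$. By continuity, every closed admissible path gives a closed solution. Given two admissible paths with the same endpoint, apply this to the reverse of one followed by the other.
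\proofend

Denote the endpoint by $y\cdot u$, and let $\Omega_y\subset\R^m$ be the open set of those $u$ for which it is defined. Then, for $u\in\Omega_y$,
\begin{equation}\label{action}
\Omega_{y\cdot u}=\Omega_y-u,\qquad (y\cdot u)\cdot v=y\cdot(u+v),\qquad (ty)\cdot(tu)=t(y\cdot u).
\end{equation}
By compactness and the last identity, $\Omega_y$ contains the ball of radius $c\,s(y)$ about $0$, for every $y$ over $F$.

\subsection{Hyperbolic leaves}

Unless stated otherwise, holonomy is taken inside a fiber. Call a leaf {\it hyperbolic} if one of its holonomy germs has derivative of modulus other than $1$.

Let $L\subset F$ be hyperbolic. Choose a loop in $L$ with contracting holonomy and an adapted chart at its base point $(b_0,0,p_0)$. The holonomy of the loop in $M$ has the form $(b,z)\mapsto(b,g_b(z))$. Move the fixed point of $g_b$ to $0$, put $\lambda(b)=g_b'(0)<1$, and replace $z$ by the Koenigs--Sternberg coordinate $\lim\lambda^{-k}g_b^k(z)$. This limit converges with all derivatives in $(b,z)$. Now $g_b(z)=\lambda(b)z$.

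Let $y(b,z)\in P$ be the point with coordinates $(b,z,p_0)$ and $\kappa=1$. Continuing the chart around the loop and using (\ref{trans}), we get
\begin{equation}\label{loop}
y(b,z)\cdot(p-p_0)=\lambda^{-1}\Big(y(b,\lambda z)\cdot(\lambda p+z\,\partial_b\lambda-p_0)\Big)
\end{equation}
for $b$ near $b_0$, $|z|<\delta$, and the value of $p$ with $\lambda p+z\,\partial_b\lambda=p_0$. By (\ref{action}), it then holds for all $p$, and each side is defined whenever the other is.

We call $\Sigma=\{(b_0,z,p_0):|z|<\delta\}$ a {\it contracting transversal} of $L$, and we put $\Sigma^*=\Sigma\setminus\{z=0\}$. A leaf that meets $\Sigma^*$ does so in a sequence converging to $z=0$, so it is not compact.

\begin{lemma}\label{packing}
For $y$ over $F$, there is no bounded sequence $u_k\in\Omega_y$ such that $\pi(y\cdot u_k)\in\Sigma^*$ and $s(y\cdot u_k)\to0$. In particular, $L$ does not meet $\Sigma^*$.
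\end{lemma}

\proof
We omit $b_0$ from the notation. Suppose that $y\cdot u_k=t_k\,y(z_k)$, with $z_k\ne0$ and $t_k\to0$. By (\ref{action}) and (\ref{loop}), a vector of length at most $Ct$ takes $t\,y(z)$ to $(t/\lambda)\,y(\lambda z)$. Repeat this step until the factor $t$ first becomes at least $1$. The lengths of the vectors used are bounded by a geometric progression. We obtain a bounded sequence $v_k$ with
$$y\cdot v_k=t_k'\,y(z_k'),\qquad t_k'\ge1,\qquad 0\ne z_k'\to0.$$
Pass to a subsequence in which the $v_k$ converge and the $z_k'$ are distinct. For large $k$ and $l$, the point $(y\cdot v_k)\cdot(v_l-v_k)$ is computed inside the chart, where the fields $Y_i$ preserve $z$. Hence $z_k'=z_l'$, a contradiction.

For the last assertion, (\ref{loop}) gives $y(0)\cdot(\lambda^kp-p_0)=\lambda^k\big(y(0)\cdot(p-p_0)\big)$. If $y(0)\cdot(p-p_0)$ lay over $\Sigma^*$, then $u_k=\lambda^kp-p_0$ would be a forbidden sequence.
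\proofend

In the next two lemmas, assume that either $m\ge2$ or $M$ has no hyperbolic leaves.

\begin{lemma}\label{flat}
A compact leaf $L\subset F$ that is not hyperbolic is a flat torus, with $p$ as its flat coordinates. All nearby leaves in $F$ are compact and have no holonomy.
\end{lemma}

\proof
Continuation of a chart around a loop in $L$ changes $p|_L$ by a translation. So the commuting fields $\partial/\partial p_i$ are defined on all of $L$, and $L$ is the quotient of $\R^m$ by a lattice.

Let $(b,z)\mapsto(b,f_i(b,z))$, $1\le i\le m$, be the holonomy maps in $M$ of a basis of $\pi_1(L)$. They commute. Put $\lambda_i=\partial_zf_i$ and $\tau_i=\partial_bf_i$. At $(b_0,0)$ the vectors $\tau_i$ are a basis of the lattice. By the implicit function theorem, the common fixed points of these maps form a curve $b=\beta(z)$.

At each point of this curve the affine maps $p\mapsto\lambda_ip+\tau_i$ commute, that is,
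$$(\lambda_i-1)\tau_j=(\lambda_j-1)\tau_i.$$
For $m\ge2$, independence of the $\tau_i$ gives $\lambda_i=1$. For $m=1$, this holds by assumption. Differentiating $f_i(\beta(z),z)=z$ now gives $\tau_i\cdot\beta'=0$ for all $i$, so $\beta\equiv b_0$. Thus $L$ has no holonomy in $F$, and Reeb's local stability theorem completes the proof.
\proofend

We use Sacksteder's theorem \cite{Sa}: in a $C^2$ codimension one foliation of a closed manifold, a minimal set that is neither a compact leaf nor the whole manifold contains a hyperbolic leaf.

\begin{lemma}\label{alternative}
Either $\G$ has no holonomy in $F$, or the closure of every leaf in $F$ contains a compact hyperbolic leaf.
\end{lemma}

\proof
In a minimal set other than a compact leaf, every leaf accumulates on itself. By Lemma \ref{packing}, no such leaf is hyperbolic. By Sacksteder's theorem, either all leaves are dense and none is hyperbolic, or all minimal sets are compact leaves.

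In the first case there is no holonomy, by the following standard argument. Otherwise some holonomy map satisfies $g(0)=0$ and $0<g(z)<z$ on an interval $(0,\eps]$. By density, another holonomy map $h$ takes a small interval $[0,\delta]$ onto an interval $K\subset(0,\eps)$ that is disjoint from $gK$. The intervals $g^jK$ are disjoint and shrink to $0$. So the maps $g^j|_K$ have bounded distortion, and their derivatives tend to zero. For large $j$, the map $g^jh$ is a contraction of $[0,\delta]$, and its fixed point lies on a hyperbolic leaf.

In the second case, let $O$ be the union of the compact leaves that are not hyperbolic. It is open by Lemma \ref{flat}. If its boundary were nonempty, it would contain a compact leaf, necessarily hyperbolic. But a hyperbolic leaf is not a limit of other compact leaves. Hence $O=F$ or $O=\emptyset$, and these give the two alternatives.
\proofend

\subsection{Hopf fibers}

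\begin{proposition}\label{hopfcase}
Let $m\ge2$. If the second alternative of Lemma \ref{alternative} holds, then a neighborhood of $F$ is isomorphic to a Hopf model with $\Lambda=\langle\lambda\rangle$.
\end{proposition}

\proof
First, we show that $\Omega_y=\R^m$ if $y$ lies over a noncompact leaf in $F$. Otherwise let $u_k\in\Omega_y$ converge to a boundary point of $\Omega_y$. Then $s_k=s(y\cdot u_k)\to0$, and we may assume that $\pi(y\cdot u_k)$ converges to a point $x$. The leaf of $x$ meets a contracting transversal $\Sigma$ of a compact hyperbolic leaf. Fix a path in this leaf from $x$ to $\Sigma$, and follow the nearby paths from $\pi(y\cdot u_k)$ to $\Sigma$. By (\ref{action}), we obtain vectors $v_k=O(s_k)$ such that $y\cdot(u_k+v_k)$ lies over $\Sigma$ and has $s=O(s_k)$. The leaf of $y$ is noncompact, so these points lie over $\Sigma^*$. This contradicts Lemma \ref{packing}.

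Next, let $y$ lie over a compact hyperbolic leaf $L$. Let $\Delta$ be the group of the maps $v\mapsto u+tv$ for which $y\cdot u=ty$. By (\ref{action}), $\Delta$ acts freely on $\Omega_y$, and the local diffeomorphism $v\mapsto\pi(y\cdot v)$ identifies $\Omega_y/\Delta$ with $L$. In particular, $\Delta$ is discrete. It contains an element with $t\ne1$. It therefore contains no nontrivial translation, since the conjugates of one would be arbitrarily short. So $\Delta$ is abelian, and hence it is a cyclic group of homotheties with a common center $v_0\notin\Omega_y$. The compact set $\Omega_y/\Delta$ is open in the connected manifold $(\R^m\setminus\{v_0\})/\Delta$. Thus $\Omega_y=\R^m\setminus\{v_0\}$.

Finally, apply (\ref{loop}) to a loop in $L$ that represents a generator of $\Delta$, and put
$$E(b,z,p)=\pi\big(y(b,z)\cdot(p-p_0)\big),\qquad |z|<\delta.$$
The domain of $E$ is open. Locally, $E$ is the inverse of a continued adapted chart, so it is a local isomorphism. By (\ref{loop}), it descends to an open subset of the Hopf model defined by $\lambda(b)$. By the two preceding paragraphs, this subset contains the fiber over $b_0$, and hence all nearby fibers. The fibers are compact and connected, so $E$ is a covering of a neighborhood of $F$. The preimage of $L$ is the leaf $z=0$, which is mapped bijectively. Hence the covering has degree one.
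\proofend

\section{Circle maps without mode locking}\label{circle}

In this section, which uses no contact geometry, $f_b$, $b\in B$, is a smooth family of orientation preserving diffeomorphisms of $\R/\Z$ such that
\begin{equation}\label{mono}
\partial f/\partial b_1>0,\quad\mbox{and no $f_b$ has a hyperbolic periodic point.}
\end{equation}
Our aim is to linearize the family near a given $b_0$.

Restrict the family to a line, with parameter $t$, along which $\partial_tf>0$. For a lift of $f$ and an integer $\ell$, the set $\{f_t^q(x)=x+\ell\}$ is locally a graph $t=\beta(x)$, and $\beta'=0$ by (\ref{mono}). So if $f_t$ has a periodic point, then $f_t$ is periodic. It follows that each rational rotation number occurs at most once on the line. In particular, the rotation number is irrational for almost all $b$. Conversely, a hyperbolic periodic point persists under perturbation. Thus the second condition in (\ref{mono}) means that there is no mode locking.

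We recall Denjoy's theory, see \cite{He}. Let $f$ have irrational rotation number, and let $q$ be a large denominator of one of its convergents. Then $f$ is minimal and uniquely ergodic, and $|\log(f^q)'|\le C$. If $J$ is the short arc from any point $x$ to $f^q(x)$, then the arcs $f^jJ$, $0\le j<q$, have disjoint interiors, and $\log(f^j)'$ oscillates on $J$ by at most $C$. The constant depends only on $f$.

\subsection{A monotone suspension}

\begin{lemma}\label{susp}
Near $b_0$ there is a smooth function $a(b,x,y)$, $(x,y)\in\T^2$, with $\partial a/\partial b_1>0$, such that the return maps of the equation $dx/dy=a$ are conjugate to $f_b$ by a smooth family of diffeomorphisms.
\end{lemma}

\proof
Choose a smooth family of circle diffeomorphisms $\varphi_{b,y}$, $y\in\R$, with $\varphi_{b,y+1}=\varphi_{b,y}\circ f_b$. Then $a=\partial_y\varphi\circ\varphi^{-1}$ has the required return maps. Let $t$ be the first coordinate of $b-b_0$. At $b=b_0$, put
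$$W=\partial_t\varphi/\partial_x\varphi,\qquad TX=(X\circ f)/f',\qquad c_0=\partial_tf/f'>0.$$
Differentiation gives
$$\partial_ta\circ\varphi=\partial_x\varphi\ \partial_yW,\qquad W(y+1)=TW(y)+c_0.$$
Let $\chi$ equal $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, with $\chi'>0$ in between. The locally finite sum
$$W^*(y)=\sum_{k\in\Z}\big(\chi(y-k)-{\bf 1}_{k<0}\big)\,T^kc_0$$
satisfies the same recurrence as $W$, and $\partial_yW^*>0$. The function $Z=\big((W^*-W)\,\partial_x\varphi\big)\circ\varphi^{-1}$ is therefore periodic in $y$. Replacing $\varphi$ by $({\rm id}+tZ)\circ\varphi$ changes $W$ to $W^*$. This makes $\partial_ta$ positive at $b_0$, and hence nearby.
\proofend

The next lemma provides approximately invariant densities. In this section, $\|\cdot\|$ is the $L^2$ norm.

\begin{lemma}\label{approx}
Fix $b$. There are positive numbers $\eps_\nu\to0$ and functions $\varrho_\nu,e_\nu\in L^2(\T^2)$ such that $\int\varrho_\nu\,dx=1$ for every $y$, and
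$$\partial_y\varrho_\nu+\partial_x(a\varrho_\nu)=\partial_xe_\nu,\qquad \eps_\nu\|\varrho_\nu\|^2+\eps_\nu^{-1}\|e_\nu\|^2\to0.$$
\end{lemma}

\proof
Let $\phi_y$ be the flow from level $0$ to level $y$, and write $f=\phi_1$. Suppose that $\varrho_0$ is a probability density on the circle and that $f_*\varrho_0-\varrho_0=e_0'$. Then
$$\varrho=(\phi_y)_*\big((1-y)f_*\varrho_0+y\varrho_0\big),\qquad e=-e_0\circ\phi_y^{-1},\qquad 0\le y\le1,$$
solve the equation on $\T^2$ in the sense of distributions, because $\varrho$ has the same value at $y=0$ and $y=1$. Also $\|\varrho\|\le C\|\varrho_0\|$ and $\|e\|\le C\|e_0\|$.

If $f$ is periodic, take an invariant density $\varrho_0$, $e_0=0$, and any sequence $\eps_\nu\to0$.

Otherwise, let $q$ be as in Denjoy's theory, and let $J$ be the shortest of all the arcs from a point $x$ to $f^q(x)$. Then $|f^jJ|\ge|J|$, so $(f^j)'\ge c$ on $J$ for $j<q$. Put
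$$\beta={\bf 1}_J/|J|,\qquad \varrho_0=\frac1q\sum_{j=0}^{q-1}f^j_*\beta.$$
Each term satisfies $\|f^j_*\beta\|^2\le C/|J|$, so $\|\varrho_0\|^2\le C/|J|$. The difference $f_*\varrho_0-\varrho_0=(f^q_*\beta-\beta)/q$ has a primitive $e_0$ with $|e_0|\le1/q$, supported on the arc $J\cup f^qJ$. This arc has length at most $C|J|$, so $\|e_0\|^2\le C|J|/q^2$. For $\eps=|J|/q$, the quantity to be estimated is $O(1/q)$.
\proofend

\subsection{Complex values of the parameter}

\begin{proposition}\label{density}
Near $b_0$ there is a smooth function $\mu(b,x,y)\ge0$ with $\int\mu\,dx=1$ and $\partial_y\mu+\partial_x(a\mu)=0$.
\end{proposition}

\proof
Fix a small ball $B'$ about $b_0$. Let $V\in\R^{m+2}$ be a constant vector so close to $\partial/\partial b_1$ that $Va\ge c$ near $\overline{B'}\times\T^2$. For $b\in B'$ put $a_t(x,y)=a((b,x,y)+tV)$. We fix $k$ and estimate $k$ derivatives in $t$ of the invariant density of $a_t$. Constants are independent of $b$, except in Step 3.

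\smallskip{\it Step 1: solving the equation off the real axis.} For $w=t+i\eps$ put
$$a_w=\sum_{j=0}^{k+4}\frac{(i\eps)^j}{j!}\,\partial_t^ja_t.$$
Then $a_{\bar w}=\overline{a_w}$, and $\bar\partial a_w=\partial a_w/\partial\bar w$ is $\eps^{k+4}$ times a smooth function. In a small disc about $w=0$ we have $c\le\im a_w/\eps\le C$.

Let $\mathcal H\subset L^2(\T^2)$ consist of the functions with zero mean in $x$ for almost every $y$, and let $\Pi$ be the orthogonal projection onto $\mathcal H$. Let $D=\partial_x^{-1}\partial_y$ be the self-adjoint operator on $\mathcal H$ that multiplies $e^{2\pi i(jx+ly)}$ by $l/j$. The operator $A_w=D+\Pi a_w$ satisfies $|\im\langle A_wu,u\rangle|\ge c|\eps|\,\|u\|^2$, and so does its adjoint $A_{\bar w}$. Hence, for $\eps\ne0$, it is invertible and
\begin{equation}\label{resolvent}
\|A_w^{-1}\|\le C/|\eps|.
\end{equation}
Put
$$\mu_w=1-A_w^{-1}\Pi a_w,\qquad \tau(w)=\int_{\T^2}a_w\mu_w.$$
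Then $\mu_{\bar w}=\overline{\mu_w}$, $\|\mu_w\|\le C/|\eps|$, and
\begin{equation}\label{eq}
D(\mu_w-1)+\Pi(a_w\mu_w)=0.
\end{equation}
Applying $\partial_x$ gives $\partial_y\mu_w+\partial_x(a_w\mu_w)=0$. Pairing (\ref{eq}) with $\mu_w-1$ and taking imaginary parts gives
\begin{equation}\label{energy}
\im\tau(w)=\int_{\T^2}\im a_w\,|\mu_w|^2.
\end{equation}

\smallskip{\it Step 2: holomorphic corrections.} Differentiating (\ref{eq}), we find
$$\bar\partial\mu_w=-A_w^{-1}\Pi(\mu_w\,\bar\partial a_w).$$
By (\ref{resolvent}), each derivative in $t$ or $\eps$ costs at most a factor $C/|\eps|$. So the derivatives of order $j\le k+1$ of $\bar\partial\mu_w$ and of $\bar\partial\tau$ are $O(|\eps|^{k+2-j})$. These two functions therefore extend by zero to $C^{k+1}$ functions on the disc, the first with values in $L^2$.

Multiply them by a radial cutoff, and let $\mu^1$ and $\tau^1$ be the Cauchy transforms of the products. Both have bounded $C^{k+1}$ norms. In a smaller disc, $\mu-\mu^1$ and $\tau-\tau^1$ are holomorphic off the real axis. By symmetry $\tau^1$ is real on this axis, so $|\im\tau^1|\le C|\eps|$.

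\smallskip{\it Step 3: $\mu_w$ is locally bounded.} By (\ref{energy}), $U=\im(\tau-\tau^1)+C\eps$ is a nonnegative harmonic function in the upper half-disc. Fix $t$, and take $\eps,\varrho,e$ from Lemma \ref{approx}, applied to $a_t$. The equation in that lemma says that $\varrho-1$ is in the domain of $D$ and that $D(\varrho-1)+\Pi(a_t\varrho)=\Pi e$. Subtracting this from (\ref{eq}), we get
$$A_w(\mu_w-\varrho)=-\Pi\big(e+(a_w-a_t)\varrho\big).$$
Hence $\|\mu_w\|\le C(\|\varrho\|+\|e\|/\eps)$. By (\ref{energy}), $\im\tau(w)\le C(\eps\|\varrho\|^2+\eps^{-1}\|e\|^2)$. Therefore
\begin{equation}\label{liminf}
\liminf_{\eps\downarrow0}U(t+i\eps)=0\quad\mbox{for every }t.
\end{equation}

Near any point of the diameter, $U$ is the Poisson integral of a positive measure plus a harmonic function that vanishes on the real axis. At $t+i\eps$, the Poisson integral is at least the measure of $[t-\eps,t+\eps]$ divided by $2\pi\eps$. By (\ref{liminf}), the lower symmetric derivative of the measure is zero everywhere. This kills its absolutely continuous part. It also kills the singular part, whose symmetric derivative is infinite almost everywhere with respect to itself \cite[Chapter 7]{Ru}. By reflection, $U=O(\eps)$ locally. Now (\ref{energy}) shows that $\|\mu_w\|$ is locally bounded up to the real axis.

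\smallskip{\it Step 4: crossing the real axis.} For all but countably many $t$, the flow of $a_t$ has irrational rotation number. For such $t$, every weak limit of $\mu_{t+i\eps}$ as $\eps\to\pm0$ is an invariant complex measure of total mass $1$. By unique ergodicity, it is the invariant probability measure, which therefore has a density $\mu_t\in L^2$.

So the weak boundary values of $\mu-\mu^1$ from the two sides agree almost everywhere. By Step 3 and Morera's theorem, $\mu-\mu^1$ extends holomorphically to the disc. On a circle $|w|=r_0$ we have $|w^2-r_0^2|=2r_0|\eps|$. Hence $\|(w^2-r_0^2)(\mu_w-\mu_w^1)\|\le C$ on this circle, uniformly in $b$. The maximum principle and the Cauchy estimates show that, for $|t|\le r_0/2$, the density $\mu_t$ agrees with an $L^2$-valued function whose $C^k$ norm is bounded uniformly in $b$.

\smallskip{\it Step 5: smoothness.} For $b\in B'$ with irrational rotation number, let $\mu(b,\cdot,\cdot)$ be the invariant density. By Step 4 at $t=0$, it exists and is bounded in $L^2$. By unique ergodicity it depends weakly continuously on such $b$. Thus $\mu\in L^2(B'\times\T^2)$. Since $\mu_t=\mu((b,x,y)+tV)$, Step 4 gives $V^k\mu\in L^2$ for every $k$. This holds for a basis $V_1,\dots,V_{m+2}$ of vectors close to $\partial/\partial b_1$. The operators $\sum_iV_i^{2k}$ are elliptic, so $\mu$ is smooth. The required relations hold for almost all $b$, and hence for all $b$.
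\proofend

\subsection{Smooth linearization}

\begin{theorem}\label{linear}
A family satisfying (\ref{mono}) is conjugate, near any $b_0$, to a smooth family of rotations $x\mapsto x+\rho(b)$ by a smooth family of diffeomorphisms.
\end{theorem}

\proof
By Lemma \ref{susp} and Proposition \ref{density}, $f_b$ preserves a probability density that is smooth in $(b,x)$. Let $h(b,x)$ be its integral from $0$ to $x$. Then $h(b,x+1)=h(b,x)+1$ and $h(b,f_b(x))=h(b,x)+\rho(b)$, with $\rho$ smooth. It remains to show that $\partial_xh$ has no zeros.

If the rotation number is irrational, the zero set is closed, invariant and proper, so it is empty by minimality. Otherwise $f_b^q(x)\equiv x+\ell$ at the given $b$. Differentiating the identity $h(b,f_b^q(x))=h(b,x)+q\rho(b)$ in $b_1$, we get at this parameter
$$\partial_xh(b,x)\ \partial_{b_1}f_b^q(x)=q\,\partial_{b_1}\rho(b).$$
The second factor is positive, and the right side does not depend on $x$. Since $\partial_xh$ is not identically zero, it is nowhere zero.
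\proofend

\section{The Liouville theorem}\label{liouville}

In this section we treat fibers without holonomy and then combine the two cases.

\subsection{Fibers without holonomy}

In this subsection, $\xi$ is co-oriented and $\G$ has no holonomy in any fiber. We use Novikov's theorem \cite{No}, see also \cite[Chapter VIII]{HH}: a co-oriented $C^2$ codimension one foliation without holonomy of a closed manifold lifts to a product foliation $\tilde L\times\R$ of the universal cover. Note that a deck transformation with a fixed point in the leaf space $\R$ acts on $\R$ trivially. Indeed, its fixed set is closed, and it is open because there is no holonomy.

Choose a positively oriented closed transversal to $\G$ in $F$, and extend it to a smooth family of closed transversals in the nearby fibers, parametrized by $z\in\R/\Z$. Lift this family to the universal cover $\tilde M$. For each $b$, the lifted line embeds in the leaf space of $\tilde F_b$ as an interval. This interval is invariant under a deck transformation that acts on it by $z\mapsto z+1$. An endpoint would be a fixed point, so the interval is the whole line.

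Thus $z$ extends, by holonomy, to a smooth function on $\tilde M$ whose level sets in each fiber are the leaves. Writing $\xi=\ker(dz-p\,db)$, we obtain a local diffeomorphism $(b,z,p):\tilde M\to J^1B$. A deck transformation $\gamma$ acts on these functions by (\ref{trans}), for some $f_\gamma(b,z)$. Let $\Gamma$ be the group of the resulting maps of $B\times\R$.

For each $b$, the induced group of diffeomorphisms of $\R$ acts freely, so it is abelian by H\"older's theorem. Hence $\Gamma$ is a finitely generated abelian group. It contains $z\mapsto z+1$. Each $f_\gamma$ is therefore a family of circle diffeomorphisms, and it has no hyperbolic periodic points.

To find a monotone family among them, we use a theorem of Douady and Yoccoz \cite{DY}. If $f$ is a smooth circle diffeomorphism with irrational rotation number and $k\in\R$, then there is a unique probability measure $\nu_k(f)$ such that
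$$\int (X\circ f)\,(f')^{-k}\,d\nu_k=\int X\,d\nu_k\quad\mbox{for all continuous }X.$$

\begin{lemma}\label{monotone}
After a linear change of the coordinates $b$, there is $\gamma\in\Gamma$ such that $\partial f_\gamma/\partial b_1(b_0,z)>0$ for all $z$.
\end{lemma}

\proof
Suppose first that all rotation numbers at $b_0$ are rational. Then $\Gamma$ acts on the circle at $b_0$ through a finite group, so all leaves in $F$ are compact. By Lemma \ref{flat}, $p$ is a global coordinate on each leaf in $\tilde F$. Take a nontrivial deck transformation $\gamma$ that preserves one of these leaves. It preserves each of them and acts on it freely by $p\mapsto p+\partial_bf_\gamma(b_0,z)$. So these vectors are nonzero. The set $\{f_\gamma(b,z)=z\}$ has the form $S\times\R$. Thus $S$ is a hypersurface near $b_0$, and all these vectors are normal to it. By continuity they are positive multiples of one vector, as required.

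Now suppose that some $\gamma_1$ has irrational rotation number at $b_0$. Complete it to a generating set $\gamma_1,\dots,\gamma_l$. Multiplying some generators by $\gamma_1$, we may assume that all of them have irrational rotation numbers. At $b=b_0$, put
$$T_\gamma X=\frac{X\circ f_\gamma}{f_\gamma'},\qquad c_\gamma=\frac{\partial f_\gamma/\partial b_1}{f_\gamma'},\qquad\mbox{so that}\quad c_{\gamma\delta}=c_\delta+T_\delta c_\gamma.$$
It suffices to find a function $c_\gamma$ without zeros. Suppose that each of them has a zero.

Let $\nu=\nu_m(f_{\gamma_1})$. By commutativity and uniqueness, $\int(X\circ f_\gamma)(f_\gamma')^{-m}d\nu=k_\gamma\int X\,d\nu$ for a character $k:\Gamma\to(0,\infty)$. By Denjoy's inequality, $|q\log k_{\gamma_i}|\le C$ for infinitely many $q$. So $k\equiv1$. This has two consequences. Each $T_\gamma$ is an isometry of $L^m(\nu)$, and $\sigma=\nu(dz)\,dp$ is a well-defined nonzero measure on $F$.

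We claim that there are smooth functions $X_N$ on the circle such that
\begin{equation}\label{cob}
c_\gamma+T_\gamma X_N-X_N\to0\quad\mbox{in }L^m(\nu),\quad\mbox{for every }\gamma\in\Gamma.
\end{equation}
Let $\gamma$ be a generator, and put $S_N=\sum_{0\le j<N}T_\gamma^j$. Consider the probability measures $X\mapsto S_NX(z)/S_N1(z)$. The values of such a measure on $T_\gamma X$ and on $X$ differ by at most
$$\max|X|\ \frac{1+T_\gamma^N1(z)}{S_N1(z)}.$$
This tends to zero uniformly in $z$, because $T_\gamma^q1\ge c$ and $T_\gamma^{N-q}1\ge c\,T_\gamma^N1$ for every denominator $q<N$. Hence these measures converge to $\nu_1(f_\gamma)$ uniformly in $z$, and $S_Nc_\gamma/S_N1$ converges uniformly to a constant. The constant is zero, since $S_Nc_\gamma=c_{\gamma^N}$ has a zero. As $\|S_N1\|_{L^m(\nu)}\le N$, we get $N^{-1}S_Nc_\gamma\to0$ in $L^m(\nu)$.

Let $Q_N$ be the average of $T_\delta$, and let $X_N$ be the average of $c_\delta$, over $\delta=\gamma_1^{j_1}\cdots\gamma_l^{j_l}$, $0\le j_i<N$. The operator $Q_N$ is the product of the commuting contractions $N^{-1}S_N$, so $Q_Nc_\gamma\to0$ for each generator. By the cocycle identity this holds for every $\gamma$. The same identity and commutativity give $c_\gamma+T_\gamma X_N-X_N=Q_Nc_\gamma$. This proves (\ref{cob}).

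Cover $F$ by finitely many small balls $O_i$ with connected intersections, and choose a branch of $(z,p)$ on each. Let $\chi_i$ be a subordinate partition of unity. The vector field $v_i=(p_1+X_N(z))\,\partial/\partial p_1$ on $O_i$ has divergence $1$ with respect to $\sigma$. By (\ref{trans}), on $O_i\cap O_j$ we have
$$v_j-v_i=(c_\gamma+T_\gamma X_N-X_N)\,\partial/\partial p_1$$
in the coordinates of $O_i$, where $\gamma$ depends only on $i$ and $j$. Integrating by parts in $p_1$ and using $\sum_j\chi_j=1$, we get
$$\sigma(F)=-\sum_j\int v_j(\chi_j)\,d\sigma=-\sum_{i,j}\int\chi_i\ (v_j-v_i)(\chi_j)\,d\sigma.$$
By (\ref{cob}), the right side tends to zero as $N\to\infty$. This contradicts $\sigma(F)>0$.
\proofend

\begin{proposition}\label{toriccase}
If $\xi$ is co-oriented and $\G$ has no holonomy in any fiber, then a neighborhood of $F$ is isomorphic to the toric model.
\end{proposition}

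\proof
By Lemma \ref{monotone} and Theorem \ref{linear}, we can change $z$ so that some $f_\gamma$ becomes a family of rotations. Its angle is irrational for a dense set of $b$. Since $\Gamma$ is abelian, every element now has the form $f_\delta=z+\rho_\delta(b)$. By (\ref{trans}), the deck transformations act on $(z,p)$ by the translations $(\rho_\delta,\partial_b\rho_\delta)$.

The commuting fields $\partial/\partial z$ and $\partial/\partial p_i$ thus descend to the compact fibers, and so they are complete. Hence $(z,p)$ identifies each $\tilde F_b$ with $\R^n$, and the deck group with a lattice. Let $\rho=(\rho_1,\dots,\rho_n)$ be the functions corresponding to a basis of the deck group. The vectors $\rho,\partial_{b_1}\rho,\dots,\partial_{b_m}\rho$ are then independent. So $I=\rho/|\rho|$ is a local diffeomorphism from $B$ to $S^{n-1}$, and the equations
$$z=\rho\cdot\theta,\qquad p_i=\partial_{b_i}\rho\cdot\theta$$
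define angles $\theta\in\T^n$ on the fibers. Finally, $dz-p\,db=\rho\cdot d\theta=|\rho|\,I\cdot d\theta$.
\proofend

\subsection{Normal forms and dynamics}

We first list the weakly integrable maps of the models. This will also remove the assumption that $\xi$ is co-oriented.

\begin{lemma}\label{auto}
Let $\Phi$ be a contactomorphism that preserves every fiber. In the toric model,
$$\Phi(\theta,I)=(\pm\theta+\nabla H(I),\,I)$$
for a function $H$ that is homogeneous of degree one. In a Hopf model with $n\ge3$, $\Phi$ is given by (\ref{mult}) for some function $k(b)$.
\end{lemma}

\proof
In the toric model, write $\Phi^*(I\cdot d\theta)=k\,I\cdot d\theta$. Both this form and $I\cdot d\theta$ are closed on the fibers, so $k$ is constant on the leaves. For a dense set of $I$ the leaves are dense in the fiber, so $k=k(I)$. The matrix $A\in GL(n,\Z)$ by which $\Phi$ acts on $H^1(\T^n)$ satisfies $AI=k(I)I$ for an open set of directions. Hence $A=\pm{\rm Id}$, and $k=\pm1$ with the same sign. Thus $\Phi=(\pm\theta+g,I)$, where $g$ takes values in $\R^n$ and $I\cdot dg=0$. The function $H=I\cdot g$ satisfies $dH=g\cdot dI$. So $H$ depends only on $I$, and $g$ is the gradient of its homogeneous extension.

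In a Hopf model, lift $\Phi$ to the simply connected manifold $B\times(\R^n\setminus\{0\})$. There the leaves are the level sets of $(b,z)$, so the lift has the form (\ref{trans}), with $f_z\ne0$. In each fiber, $z=0$ is the only leaf not diffeomorphic to $\R^m$, so $f(b,0)=0$. The lift normalizes $\Lambda$. Conjugation preserves derivatives at $z=0$, so the lift commutes with $\Lambda$. Then $f(b,z)=\lambda^{-2j}f(b,\lambda^{2j}z)$ for all $j$, and in the limit $f=f_z(b,0)\,z$.
\proofend

We can now prove the main result.

\begin{theorem}\label{main}
Let $F$ be a regular compact leaf of a co-Legendrian foliation of a contact manifold $M^{2n-1}$, not necessarily co-orientable.\\
1) If $n\ge3$, then a neighborhood of $F$ is isomorphic to the toric model or to a Hopf model.\\
2) If $n=2$, then a neighborhood of $F$ is isomorphic to the toric model if and only if some neighborhood of $F$ contains no hyperbolic closed Legendrian leaf.
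\end{theorem}

\proof
Assume first that $\xi$ is co-oriented, and let $n\ge3$. If $\G$ has holonomy in $F$, apply Lemma \ref{alternative} and Proposition \ref{hopfcase}. Otherwise $\tilde F=\tilde L\times\R$. The coordinates $p$ immerse $\tilde L$ in $\R^m$, so $\tilde L$ is noncompact and $H_m(\tilde F)=0$. Hence $F$ is not diffeomorphic to $S^1\times S^m$, and neither is any other fiber. By Lemma \ref{alternative} and Proposition \ref{hopfcase}, $\G$ has no holonomy in any fiber, and Proposition \ref{toriccase} applies.

Let $n=2$. The toric model has no hyperbolic leaves. Conversely, if there are none, then Lemma \ref{alternative} shows that there is no holonomy, and Proposition \ref{toriccase} applies again.

If $\xi$ is not co-orientable near $F$, apply the above to the co-orientation double cover. Its deck involution preserves every fiber, reverses the co-orientation, and has no fixed points. In the toric model, Lemma \ref{auto} would make it $\theta\mapsto-\theta+\nabla H$, which does have fixed points. So the cover is a Hopf model with the group $\langle\lambda\rangle$, and the involution is given by a function $k<0$ with $k^2\in\langle\lambda\rangle$. Modulo $\langle\lambda\rangle$, either $k=-1$ or $k=-\sqrt\lambda$. These give the other two Hopf models.
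\proofend

Combining the theorem with Example \ref{toric} and Lemma \ref{auto}, we obtain the following strengthening of \cite[Theorem 3.6]{KT} for regular compact leaves.

\begin{corollary}\label{weak}
Let $n\ge3$, and let $F$ be a regular compact leaf that is neither $S^1\times S^{n-1}$ nor doubly covered by it. Then $F$ is a torus. Near $F$ there exist a smooth holonomy invariant transverse measure and a contact form whose Reeb field is tangent to the fibers. Every weakly integrable system with this foliation, in discrete or continuous time, is completely integrable near $F$.
\end{corollary}

The dynamics in the exceptional case is explicit as well. By Lemma \ref{auto}, a weakly integrable flow in a Hopf model has the form
$$\dot b=0,\qquad \dot z=K(b)\,z,\qquad \dot p=K(b)\,p+z\,\partial_bK.$$

\begin{remark}
{\rm The remaining hypotheses of Theorem \ref{main} are needed.

{\it Dimension.} If $\alpha_0,\alpha_1$ is any coframe on $\T^2$, then $\cos b\ \alpha_0+\sin b\ \alpha_1$ is a contact form on $\T^2\times\R$ with co-Legendrian fibers $b={\rm const}$. So for $n=2$ every co-oriented foliation of the torus occurs in a fiber.

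{\it The integrals.} Let $Q$ be the affine $3$-torus $\big((\R^2\setminus\{0\})/\langle2\rangle\big)\times\big((0,\infty)/\langle2\rangle\big)$. The locally parallel fields of planes form a co-Legendrian foliation of $ST^*Q$. The field $dx_1=0$ is a leaf diffeomorphic to $\T^3$, and it contains hyperbolic Legendrian leaves $x_1=0$. So a compact leaf that is not regular need not have the measure, even if it is a torus.

{\it Transversality.} Let $S^n$ be the unit sphere in $\R^m\times\R^2\ni(p,x,y)$. The form $p\,db+x\,dy-y\,dx$ is contact on $B\times S^n$. The functions $b_i$ commute in the symplectization, but their level sets are spheres, which are tangent to $\xi$ along $x=y=0$. We do not classify such non-transverse level sets.}
\end{remark}

\subsection{Previous work}\label{earlier}

Banyaga and Molino \cite{BM} constructed contact action-angle coordinates for the orbits of an abelian algebra of contact vector fields. Libermann \cite{Li} and Pang \cite{Pa} studied the corresponding Legendrian foliations in the presence of a distinguished contact form. Khesin and Tabachnikov \cite{KT} introduced the transverse measure and showed that their definition agrees with these.

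Jovanovi\'c \cite{Jo1} proved a noncommutative version, and Zung \cite{Zu} derived action-angle coordinates from a general principle on torus actions. The theorems of Colombo, de Le\'on, Lainz and L\'opez-Gord\'on \cite{CLLL} and of Jovanovi\'c \cite{Jo2} allow dissipative Hamiltonians, and the latter also allows structures that are not co-orientable. These works cover invariant manifolds of kinds that we do not consider. But they all start from commuting symmetries that generate the invariant manifolds. In the co-Legendrian case this means $n$ commuting functions on the symplectization. We assume only $n-1$, and Theorem \ref{main} either constructs the last one or identifies the manifold.

Individual circle diffeomorphisms, and commuting collections of them, are smoothly linearizable under Diophantine conditions, which cannot be dropped \cite{He,FK}. The closest result to Theorem \ref{linear} that we know is due to Parkhe \cite{Pk}. For a $C^2$ family whose rotation number is strictly monotone, with nonzero derivative at rational values, he obtained a topological conjugacy to a family of rotations. He also showed that strict monotonicity of the rotation number alone does not suffice.

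Several of our arguments adapt known ideas. The function $\tau$ is a version, for flows, of Arnold's complex rotation number. Its boundary values for analytic families $f+t$ were determined by Buff and Goncharuk \cite{BG}. Complexifying a monotone parameter and then crossing the real axis is the method of Kotani theory; Avila and Krikorian \cite{AK} carried it out for smooth $SL(2,\R)$ cocycles, using almost holomorphic extensions. Finally, the alternative between tori and Hopf manifolds parallels Fried's theorem on closed similarity manifolds \cite{Fr}. That theorem does not apply directly here, since only the Legendrian leaves have a similarity structure, and they are usually noncompact.

\section{Light-like billiards without acceleration}\label{billiards}

Let $\gamma$ be a smooth closed convex plane curve of positive curvature. Let $\iota_\theta$ be the involution of $\gamma$ that exchanges the ends of each chord of direction $\theta$. For $0<\theta<\pi$, the map $f_\theta=\iota_\theta\circ\iota_0$ is the light-like billiard map of the Lorentz metric with null directions $0$ and $\theta$.

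By \cite[Lemma 4.2]{KT}, a closed light-like trajectory changes the speed of the billiard ball exactly when it is hyperbolic. Such an accelerating orbit rules out an invariant contact form, which in dimension one is a nowhere vanishing $1$-form. If the metric is allowed to vary, this is the only obstruction.

\begin{corollary}
Suppose that $f_\theta$ has no hyperbolic periodic orbit for any $\theta$ in an open interval. Then, for every $\theta$ in this interval, $f_\theta$ preserves a smooth nowhere vanishing $1$-form, and so it is completely integrable.
\end{corollary}

\proof
Orient $\gamma$ counterclockwise. The direction of the line through $x,x'\in\gamma$ is a smooth function on $\gamma\times\gamma$ with values in $\R/\pi\Z$; on the diagonal it is the tangent direction. Both of its partial derivatives are positive, off the diagonal by strict convexity and on the diagonal by positivity of the curvature. Hence $\iota_\theta(x)$ is smooth in $(\theta,x)$ and $\partial_\theta\iota_\theta>0$. So the family $f_\theta$ satisfies (\ref{mono}), and Theorem \ref{linear} applies.
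\proofend

\end{document}
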